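\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Reflection Groups and Disconnected Julia Sets]{Cut vertices, kissing reflection groups and weakly critically fixed anti-rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lodge, Luo and Mukherjee matched kissing reflection groups having connected limit set with critically fixed anti-rational maps. We remove the connectedness hypothesis. The limit set of every kissing reflection group is the image of a Julia set under a David homeomorphism that respects the dynamics. Every anti-rational map whose critical points lie in immediate basins of attracting fixed points arises in this way, and the hyperbolic components of these maps are classified by plane graphs. As an application, we determine which of these components contain anti-polynomials.
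\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Most entries of Sullivan's dictionary between Kleinian groups and rational maps are analogies. In a few cases, a group and a map have the very same dynamics. The main example is due to Lodge, Luo and Mukherjee \cite[Theorem 1.1]{LLM}: $2$-connected simple plane graphs classify both the kissing reflection groups with connected limit set and the critically fixed anti-rational maps, and corresponding limit and Julia sets are dynamically homeomorphic. When the graph has a cut vertex, the limit set is disconnected. No postcritically finite map can then be a partner for the group, and this entry of their dictionary was left blank.

In this paper, we fill it in by matching
\begin{itemize}
\item \emph{all kissing reflection groups}, that is, the groups generated by the reflections in the circles of a finite connected circle packing (see \S\ref{sec:groups}), with
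\item \emph{weakly critically fixed anti-rational maps}, that is, those for which each critical point lies in the immediate basin of an attracting fixed point (see \S\ref{sec:maps}).
\end{itemize}
The latter form a union of hyperbolic components.

The \emph{Nielsen map} $\N$ of a group $G$ acts on the part of the limit set $\Lambda(G)$ in each disk of the packing by the reflection in that disk. We call $(\Lambda(G),\N)$ the \emph{Nielsen system} of $G$, and $(\J(R),R)$ the \emph{Julia system} of a map $R$. Two such systems are \emph{equivalent} if they are conjugate by the restriction of an orientation preserving homeomorphism of $\Ch$. The \emph{blocks} of a connected graph are its bridges and its maximal $2$-connected subgraphs. Two connected plane graphs are \emph{block equivalent} if they have the same plane blocks, lying in the same faces of one another (Definition~\ref{def:block}). Our main result is the following.

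\begin{theorem}\label{thm:main}
For every $d\geq2$, there are natural bijections between
\begin{itemize}
\item $\{$connected, simple, plane graphs $\Gamma$ with $d+1$ vertices, up to block equivalence$\}$,
\item $\{$kissing reflection groups $G$ of rank $d+1$, up to equivalence of Nielsen systems$\}$,
\item $\{$hyperbolic components $\HH$ of weakly critically fixed anti-rational maps of degree $d\}$.
\end{itemize}
Moreover, if $G$ and $\HH_\Gamma$ correspond to $\Gamma$ and $R\in\HH_\Gamma$, then a David homeomorphism of $\Ch$ carries $\J(R)$ onto $\Lambda(G)$ and conjugates $R$ to $\N$ there.
\end{theorem}

For $2$-connected graphs, block equivalence is isomorphism. In that case the theorem reduces to \cite[Theorem 1.1]{LLM} and its David refinement by Lyubich, Merenkov, Mukherjee and Ntalampekos \cite{LMMN}, both of which we use. In all other cases $\HH_\Gamma$ has no postcritically finite center.

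The theorem shows that block equivalence is forced by the dynamics. For example, the path and the star on four vertices give equivalent Nielsen systems, and the six connected simple plane graphs on four vertices give exactly five components in degree three. Some tangencies are also necessary. For pairwise disjoint disks $\N$ has no fixed point, whereas a hyperbolic anti-rational map has repelling fixed points by the Lefschetz formula.

\subsection*{Anti-polynomials and Cantor sets.}
A plane graph is \emph{outerplanar} if all its vertices lie on the boundary of one face.

\begin{theorem}\label{thm:poly}
Let $\Gamma$ be a connected, simple, plane graph with at least three vertices.
\begin{itemize}
\item $\Gamma$ is outerplanar $\iff$ $\HH_\Gamma$ contains an anti-polynomial.
\item $\Gamma$ is a tree $\iff$ the maps in $\HH_\Gamma$ have Cantor Julia sets.
\end{itemize}
In each degree, the hyperbolic anti-rational maps with Cantor Julia set form a single hyperbolic component.
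\end{theorem}

\subsection*{Regularity of the homeomorphism.}
It is asked in \cite[\S1]{LLM} whether a quasiconformal map that ignores the dynamics could carry the limit set to the Julia set. This happens only in the trivial case, so `David' cannot be replaced by `quasiconformal' even at the level of sets.

\begin{theorem}\label{thm:qc}
The limit set of a kissing reflection group is the image of a hyperbolic anti-rational Julia set under a quasiconformal homeomorphism of $\Ch$ if and only if the contact graph is a cycle.
\end{theorem}

The new entries of the dictionary are collected below.
\begin{center}
\small
\begin{tabular}{|p{0.23\textwidth}|p{0.31\textwidth}|p{0.33\textwidth}|}
\hline
\textbf{Plane graph} & \textbf{Reflection group} & \textbf{Anti-rational map}\\ \hline
Connected & Kissing & Weakly critically fixed\\ \hline
A $2$-connected block & A non-degenerate invariant component of $\Lambda$ & An invariant copy of a critically fixed Julia set\\ \hline
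A bridge & A tangency point that is a component of $\Lambda$ & A fixed point that is a component of $\J$\\ \hline
Tree & Cantor limit set & Cantor Julia set\\ \hline
\end{tabular}
\end{center}

\subsection*{Notes and references.}
The correspondence first appeared for triangulations in \cite{LLMM}, and critically fixed anti-rational maps were classified independently by Geyer (see \cite{GH}). Parameter spaces in the $2$-connected case are compared in \cite{LLM2}, and \cite{LM} surveys the subject.

For holomorphic maps, Przytycki \cite{Prz} and Makienko showed that a map with all critical points in the immediate basin of one attracting fixed point can be deformed to a polynomial; see also \cite{Kam}. The last assertion of Theorem~\ref{thm:poly} is the anti-holomorphic counterpart. The idea of pushing critical values along gradient lines, used in Lemma~\ref{lem:trap}, comes from \cite{Prz}, where it is attributed to Milnor. The exotic basins of \cite{Prz} show that critical \emph{points} cannot always be gathered in the same way. Proposition~\ref{prop:gather} rules out this behavior for our class.

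Trees of curves go back to Shishikura \cite{Shi2}, and were used by Luo \cite{Luo} for hyperbolic maps whose Fatou components are finitely connected. Straightening an invariant Julia component is due to McMullen \cite{McM}, and capping off an infinitely connected basin is in the spirit of Cui and Peng \cite{CP}. The surgery in \S\ref{sec:exist} lowers the degree, and resembles the blowing up of Pilgrim and Tan \cite{PT} run backwards. Theorem~\ref{thm:qc} was observed for $3$-connected graphs and their associated maps in \cite{LLM}, and follows for $2$-connected outerplanar graphs from work of Luo, Mj and Mukherjee \cite{LMM}. Our proof of it applies their idea of zooming in at a cusp.

\subsection*{Some questions.}
\begin{itemize}
\item Are the Nielsen systems of block equivalent graphs quasiconformally equivalent (cf.\ \cite{HL})?
\item Do the individual graphs in a block class correspond to pared deformation spaces inside $\HH_\Gamma$, in the sense of \cite{LLM2}?
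\end{itemize}

\subsection*{Structure of the paper.}
Graphs are treated in \S\ref{sec:graphs}. In \S\ref{sec:groups} we locate the blocks in the limit set and prove Theorem~\ref{thm:qc}. In \S\ref{sec:maps} we construct a map from a graph (Proposition~\ref{prop:exist}), extract a graph from a map (Proposition~\ref{prop:decomp}), and show that the graph determines the hyperbolic component (Proposition~\ref{prop:unique}). Theorems~\ref{thm:main} and~\ref{thm:poly} are deduced in \S\ref{sec:corr}.

\section{Circle Packings and Blocks}\label{sec:graphs}

A \emph{circle packing} is a finite family of at least three closed round disks $D_v\subset\Ch$ with disjoint interiors and connected union. Its \emph{contact graph} is drawn by joining the centers of tangent disks through their points of tangency. By the circle packing theorem, every connected, simple, plane graph with at least three vertices occurs. The letter $\Gamma$ always denotes such a graph. Isomorphisms of plane graphs are induced by orientation preserving homeomorphisms of $\Ch$.

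\subsection*{Blocks.}
Each block of $\Gamma$ is itself a plane graph; a bridge has a single face. If $\beta\neq\gamma$ are blocks, then $\gamma\setminus\beta$ lies in one face of $\beta$, which we denote by $\Phi_\beta(\gamma)$.

\begin{definition}\label{def:block}
The graphs $\Gamma$ and $\Gamma'$ are \emph{block equivalent} if there are a bijection $\beta\mapsto\beta'$ between their blocks and isomorphisms of plane graphs $\beta\to\beta'$ taking $\Phi_\beta(\gamma)$ to $\Phi_{\beta'}(\gamma')$ for all $\gamma\neq\beta$.
\end{definition}

Thus we forget at which vertices the blocks are attached.

\begin{lemma}\label{lem:outer}
$\Gamma$ is outerplanar if and only if each block $\beta$ has a face $\Psi_\beta$ that has all vertices of $\beta$ on its boundary and equals $\Phi_\beta(\gamma)$ for all $\gamma\neq\beta$.
\end{lemma}
\begin{proof}
If all vertices lie on the boundary of the face $F$, take for $\Psi_\beta$ the face of $\beta$ containing $F$. Conversely, we show by induction that $\bigcap_\beta\Psi_\beta$ is a face with all vertices on its boundary. Choose a block $\beta$ meeting the union $\Gamma'$ of the others in a single vertex $v$, and let $F'$ be the face obtained for $\Gamma'$. Then $\beta\setminus\{v\}\subset F'$ and $\Gamma'\setminus\{v\}\subset\Psi_\beta$. So $F'\cap\Psi_\beta$ is a face of $\Gamma$ with boundary $\partial F'\cup\partial\Psi_\beta$.
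\end{proof}

\subsection*{Coning off the faces.}
Let $\Gamma^+$ be obtained by placing a new vertex $w_F$ in each face $F$ of $\Gamma$, and joining it inside $F$ by exactly one edge to each vertex of $\partial F$.

\begin{lemma}\label{lem:cone}
$\Gamma^+$ is simple and $2$-connected. Each of its faces has exactly one new vertex on its boundary.
\end{lemma}
\begin{proof}
Simplicity is clear. The new edges cut the open disk $F$ into sectors at $w_F$, which gives the last claim. Deleting a new vertex leaves a connected graph. Now delete a vertex $v$ of $\Gamma$. Each component of $\Gamma-v$ contains a neighbor of $v$. Cyclically consecutive neighbors lie on a common face $F$, so they are joined through $w_F$. Finally, each $w_F$ has a neighbor other than $v$.
\end{proof}

\section{Kissing Reflection Groups}\label{sec:groups}

Let $\{D_v\}$ be a packing with contact graph $\Gamma$, and $g_v$ the reflection in $\partial D_v$. The \emph{kissing reflection group} $G=\langle g_v\rangle$ is always considered together with this packing. Its \emph{rank} is the number of disks, and $\N=g_v$ on $\Lambda(G)\cap D_v$.

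\subsection{Limit sets and Nielsen maps.}
We use the following facts from \cite[\S3]{LLM}.
\begin{enumerate}
\item[(G1)] Each $x\in\Lambda(G)$ has an \emph{address} $(v_0,v_1,\dots)$ with $v_n\neq v_{n+1}$, meaning that the nested disks $g_{v_0}\cdots g_{v_{n-1}}(D_{v_n})$ shrink to $x$. The map $\N$ shifts addresses. The point $x$ lies in the limit set of the subgroup generated by the $g_{v_n}$.
\item[(G2)] The points outside the open disks, other than the points of tangency, are not in $\Lambda(G)$. Those in a face $F$ of $\Gamma$ lie in one component $\Omega_F$ of $\Ch\setminus\Lambda(G)$. The limit set is connected exactly when $\Gamma$ is $2$-connected.
\item[(G3)] An isomorphism between the plane contact graphs of two packings is induced by a quasiconformal conjugacy between the groups. This map is an equivalence of Nielsen systems, and it matches the domains $\Omega_F$.
\end{enumerate}

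\subsection{Invariant components.}
Let $K\subset\Ch$ be compact and $f:K\to K$ continuous. Equivalence of such systems is defined as in the introduction. A component of $K$ is \emph{invariant} if $f$ maps it into itself.

\begin{definition}\label{def:type}
The system $(K,f)$ has \emph{type} $\Gamma$ if its invariant components can be labeled bijectively as $K_\beta$ by the blocks of $\Gamma$ so that the following hold.
\begin{itemize}
\item If $\beta$ is a bridge, then $K_\beta$ is a point.
\item If $\beta$ is $2$-connected, then some equivalence from $(K_\beta,f)$ to the Nielsen system of a packing with contact graph $\beta$ sends $K_\gamma$ into $\Omega_{\Phi_\beta(\gamma)}$ for all $\gamma\neq\beta$.
\end{itemize}
\end{definition}

This property depends only on the equivalence class of the system and on the block class of $\Gamma$.

\begin{prop}\label{prop:type}
The Nielsen system of a packing with contact graph $\Gamma$ has type $\Gamma$.
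\end{prop}
\begin{proof}
For vertices $w\neq v$, let $b(w,v)$ be the block containing the first edge of a simple path from $w$ to $v$. It depends only on $w$ and on the component of $\Gamma-w$ containing $v$. Put
$$Y_\beta=\bigcup_{b(w,v)=\beta}g_w(D_v).$$
These compact sets cover $\Lambda(G)$, and we claim that they are disjoint. Suppose that distinct disks $g_w(D_v)$ and $g_{w'}(D_{v'})$ meet. If $w=w'$, then $v$ and $v'$ are adjacent, so $b(w,v)=b(w,v')$. If $w\neq w'$, they meet at the point $D_w\cap D_{w'}$. This point is fixed by $g_w$ and $g_{w'}$ and lies in no third disk, so $v=w'$ and $v'=w$. Both labels are then the block of the edge $ww'$.

Let $\Lambda_\beta\subset Y_\beta$ be the limit set of $\langle g_v:v\in\beta\rangle$. It is connected and $\N$-invariant, and it is a point when $\beta$ is a bridge. If the orbit of $x$ stays in $Y_\beta$, its address satisfies $b(v_n,v_{n+1})=\beta$ for all $n$, so $x\in\Lambda_\beta$ by (G1). Every component of $\Lambda(G)$ lies in one $Y_\beta$. Hence the invariant components are exactly the $\Lambda_\beta$.

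Finally, let $\beta$ be $2$-connected and $\gamma\neq\beta$. The connected set $\Lambda_\gamma$ misses $\Lambda_\beta$ and contains the points of tangency on the edges of $\gamma$. By (G2) for the subpacking $\beta$, it lies in the domain $\Omega_{\Phi_\beta(\gamma)}$ of that subpacking.
\end{proof}

\subsection{Zooming in at a cusp.}
\begin{proof}[Proof of Theorem~\ref{thm:qc}]
If $\Gamma$ is a cycle, then by (G3) the set $\Lambda=\Lambda(G)$ is a quasiconformal image of the circle $\J(\bar z^d)$.

Conversely, let $\phi$ be quasiconformal with $\phi(\Lambda)=\J=\J(R)$, where $R$ is hyperbolic. We may assume that $0$ is a point of tangency and that $\phi$ fixes $0$ and $\infty$. The image of $\Lambda\setminus\{0\}$ under $1/z$ lies in a strip and is invariant under a translation. So $\Lambda/s$ converges to a line $\ell$ as $s\to0^+$.

Pass to a subsequence along which $x_n=R^{2n}(0)$ converges. By hyperbolicity, the inverse branches $\omega_n$ of $R^{2n}$ with $\omega_n(x_n)=0$ are defined on a fixed disk $V$ around the limit, and $\rho_n=|\omega_n'(x_n)|\to0$. Choose $s_n\to0^+$ with $|\phi(s_n)|=\rho_n$. Along a further subsequence, $\omega_n/\rho_n$ converges to a univalent map $\omega$, and $\phi(s_nz)/\rho_n$ converges to a quasiconformal map $\phi_\infty$. Computing the limit of $\J/\rho_n$ in both ways gives
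$$\omega(\J\cap V)=\phi_\infty(\ell)\cap\omega(V).$$
Thus $\J\cap V$ is a $1$-manifold. An iterate of $R$ maps it onto $\J$ by a local homeomorphism, so $\J$ is a compact $1$-manifold. A disconnected Julia set has uncountably many components, so $\J$ and $\Lambda$ are Jordan curves. Hence $\Gamma$ is $2$-connected with at most two faces; that is, it is a cycle.
\end{proof}

\section{Weakly Critically Fixed Anti-rational Maps}\label{sec:maps}

Standard facts on hyperbolic maps \cite[\S19]{Mil} apply to anti-rational maps through the second iterate. In particular, the Julia set has zero area. If it is connected, then it is locally connected and the diameters of the Fatou components tend to zero. A \emph{hole} of a compact connected surface $W\subset\Ch$ is a component of $\Ch\setminus W$.

\subsection{Deformation and surgery.}
The first three lemmas are standard, and we record the forms we need.

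\begin{lemma}\label{lem:stable}
Two maps in the same hyperbolic component have quasiconformally equivalent Julia systems. If one is weakly critically fixed, then so is the other, with the same degrees on the immediate basins.
\end{lemma}
\begin{proof}
Join them by a path $R_t$ of hyperbolic maps. By \cite{MSS} and the extension of holomorphic motions, there is an isotopy $h_t$ of quasiconformal maps of $\Ch$, starting at the identity, that conjugates $R_0^2$ to $R_t^2$ on the Julia sets. Repelling periodic points have unique continuations and are dense, so $h_tR_0=R_th_t$ on $\J(R_0)$. The critical points, the attracting fixed points and their preimages move continuously in the complement of $h_t(\J(R_0))$. So their distribution among the Fatou components does not change.
\end{proof}

Let $f$ be an orientation reversing quasiregular self-map of $\Ch$, and $B$ a finite union of disjoint closed Jordan disks $B_i$. We call $(f,B)$ \emph{admissible} if
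\begin{itemize}
\item $f(B_i)\subset\Int B_i$ and $f$ is anti-holomorphic on $\Int B$; and
\item for some $N$, the map $f$ is anti-holomorphic and has no critical point outside $f^{-N}(B)$.
\end{itemize}

\begin{lemma}[cf.\ \cite{Shi1}]\label{lem:straight}
If $(f,B)$ is admissible, there is a quasiconformal map $\chi$, conformal on $\Int B$, such that the \emph{straightening} $\chi f\chi^{-1}$ is anti-rational. If $\deg f\geq2$, the straightening is hyperbolic and unique up to M\"obius conjugacy, and its Julia set is the $\chi$-image of the set of points that never enter $B$. A uniformly continuous path of such maps, with $B$, $N$ and a dilatation bound fixed, has all its straightenings in one hyperbolic component.
\end{lemma}
\begin{proof}
Pull back the standard conformal structure from $\Int B$ by the iterates of $f$, and use the standard structure elsewhere. An orbit visits $f^{-N}(B)\setminus\Int B$ at most $N+1$ times, so this invariant structure has bounded dilatation. Integrating it gives $\chi$. Each $\chi(B_i)$ is attracted to a fixed point, and all critical orbits enter $\chi(B)$. This gives hyperbolicity and the description of the Julia set. Two choices of $\chi$ differ by a quasiconformal map that is conformal on the Fatou set, hence M\"obius.

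Along a path, normalize $\chi_t$ to fix three points. If $t_n\to t$, any limit of the uniformly quasiconformal maps $\chi_{t_n}$ straightens $f_t$ and is conformal on $\Int B$, so it equals $\chi_t$. Thus the straightenings vary continuously.
\end{proof}

\begin{lemma}[Pullback argument]\label{lem:pullback}
Let $R,\wt R$ be anti-rational of degree at least two, with $(R,B)$ admissible and all critical values of $R$ in $\Int B$. Let $h_0,h_1$ be homeomorphisms of $\Ch$ that are conformal on $\Int B$, are isotopic relative to $B$, and satisfy $h_0R=\wt Rh_1$. Then $R$ and $\wt R$ are M\"obius conjugate. If $h_0=h_1$, then $h_0$ is M\"obius.
\end{lemma}
\begin{proof}
After shrinking $B$ slightly, $h_0$ is isotopic relative to $B$ to a quasiconformal map $k_0$. Lifting isotopies gives maps $k_n$ of the same maximal dilatation, with $k_nR=\wt Rk_{n+1}$ and $k_{n+1}=k_n$ on $R^{-n}(B)$. They converge to a quasiconformal conjugacy that is conformal on the Fatou set, hence M\"obius. If $h_0=h_1$, then $k_n=h_0$ on $R^{-n}(B)$, so the limit is $h_0$.
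\end{proof}

The next lemma will make up for the absence of a center in our components. Let $A\subset\Ch$ be a compact connected surface with non-empty analytic boundary. Let $B\subset\Int A$ be a closed Jordan disk with analytic boundary, Riemann map $\zeta:B\to\overline{\mathbb D}$ and \emph{center} $\zeta^{-1}(0)$. Let $\varphi$ be anti-holomorphic without critical points near $\partial A$, sending $\partial A$ into $\partial B$ and the nearby points of $A$ into $B$. A \emph{filling} of $\varphi$ is a continuous map $A\to B$ that equals $\varphi$ on $\partial A$, is orientation reversing and quasiregular on $\Int A$, and is anti-holomorphic on $\Int B$.

\begin{lemma}\label{lem:fill}
\begin{enumerate}
\item There is a filling under which the center of $B$ is its own only preimage.
\item Any two fillings are joined by a uniformly continuous path of fillings of bounded dilatation.
\end{enumerate}
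\end{lemma}
\begin{proof}
Identify a filling $f$ with the function $u=\overline{\zeta\circ f}$, and put $\xi=\overline{\zeta\circ\varphi}$. Near the $j$-th boundary curve, $\xi=w^{-m_j}$ in a conformal coordinate $w$ with $|w|\geq1$ on $A$. Attach the \emph{cap} $\{|w|\leq1\}$ along each curve. This gives a Riemann sphere $S\supset A$, and $\xi$ extends over the caps with poles $p_j$. Extend every filling by $\xi$. Choose a coordinate $z$ on $S$ in which the center of $B$ is $\infty$.

(1) Let $Q(z)=\prod_j(z-p_j)^{-m_j}$. For large $\rho$, the set $\{|Q|>\rho\}$ consists of one small disk around each $p_j$, and $Q$ has degree $m_j$ on its boundary. So there is a diffeomorphism $\sigma:A\to\{|Q|\leq\rho\}$, equal to the identity on $B$, with $Q\circ\sigma=\rho\xi$ on $\partial A$. Take $u=\rho^{-1}Q\circ\sigma$.

(2) Let $u_0,u_1$ be fillings, with Beltrami coefficients $\mu_0,\mu_1$. Let $\psi_t$ fix $0,1,\infty$ and have Beltrami coefficient $(1-t)\mu_0+t\mu_1$. It is conformal on $\Int B$ and on the open caps. Let $Q_t$ be the sum of the constant $(1-t)u_0(\infty)+tu_1(\infty)$ and the principal parts of $\xi\circ\psi_t^{-1}$ at the points $\psi_t(p_j)$. By Liouville's theorem, $u_t:=Q_t\circ\psi_t$ agrees with the given functions for $t=0,1$. It depends continuously on $t$, and $u_t-\xi$ is holomorphic in the open caps. Choose $M$ so that $|u_t|\leq M$ on $A$ and $|u_t-\xi|\leq M$ on the caps, for all $t$.

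It remains to restore the boundary values. Let $\eta:[0,\infty]\to[0,1]$ be smooth, equal to $1$ on $[0,1/3]$ and to $0$ on $[2/3,\infty]$. For large $\rho$, put
$$v_t=u_t\ \text{ on }A,\qquad v_t=\xi+\eta(|\xi|/\rho)\,(u_t-\xi)\ \text{ on the caps}.$$
Where $\rho/3\leq|\xi|\leq2\rho/3$, the Cauchy estimate shows that $v_t-\xi$ has derivative $O(M/\rho)$ in the local coordinate $\xi$. So the $v_t$ are uniformly quasiregular. Also $v_0=u_0$ and $v_1=u_1$.

For $1\leq r\leq\rho$, let $A_r$ be the union of $A$ with the part of the caps where $|\xi|\leq r$. Radial stretching in the coordinates $w$ gives a continuous family of uniformly quasiconformal maps $\sigma_r:A\to A_r$, equal to the identity on $B$, with $\sigma_1=\mathrm{id}$ and $\xi\circ\sigma_r=r\xi$ on $\partial A$. The paths
$$r^{-1}u_0\circ\sigma_r,\qquad \rho^{-1}v_t\circ\sigma_\rho,\qquad r^{-1}u_1\circ\sigma_r$$
consist of fillings. Following them in turn, the last one backwards, joins $u_0$ to $u_1$.
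\end{proof}

\subsection{Critically fixed maps.}
The \emph{Tischler graph} of a critically fixed anti-rational map is the union of its closed fixed internal rays, with the critical points as vertices. A \emph{David homeomorphism} is an orientation preserving $W^{1,1}$ homeomorphism with exponentially integrable distortion. The David homeomorphisms of $\Ch$ are closed under composition on either side with quasiconformal maps of $\Ch$ \cite[\S2.3]{LMMN}.

\begin{theorem}[{\cite[Theorem 1.1, \S\S4.1--4.3]{LLM}, \cite[Corollary 8.4]{LMMN}}]\label{thm:llm}
Let $G$ be a kissing reflection group whose contact graph $\Gamma$ is $2$-connected with $d+1$ vertices.
\begin{enumerate}
\item There is a critically fixed anti-rational map $\RR_\Gamma$ of degree $d$ whose Tischler graph is dual to $\Gamma$. Every critically fixed map is of this form.
\item A face $F$ of $\Gamma$ with $m+1$ vertices is dual to a critical point of local degree $m$, with Fatou component $U_F$. A vertex $v$ is dual to a Jordan domain $\Delta_v$, and $\RR_\Gamma$ maps $\overline{\Delta}_v$ homeomorphically onto $\Ch\setminus\Delta_v$.
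\item There is an equivalence $h$ from the Julia system of $\RR_\Gamma$ to the Nielsen system of $G$ with $h(U_F)=\Omega_F$ and $h(\J(\RR_\Gamma)\cap\overline{\Delta}_v)=\Lambda(G)\cap D_v$.
\item There is a David equivalence from the Julia system of some critically fixed map to the Nielsen system of $G$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:rigid}
Let $h$ be an equivalence between the Julia systems of critically fixed maps $R_1$ and $R_2$. Then some M\"obius conjugacy $M$ from $R_1$ to $R_2$ agrees with $h$ on $\J(R_1)$ and satisfies $M(U)=h(U)$ for every Fatou component $U$.
\end{lemma}
\begin{proof}
The ideal boundary circle of a Fatou component consists of the accesses from it to the Julia set, and $h$ induces orientation preserving homeomorphisms between these circles. We first show that they conjugate the maps induced by $R_1$ and $R_2$.

At $x\in\J(R_1)$, the germ $\kappa=(hR_1)^{-1}(R_2h)$ preserves orientation and fixes $\J(R_1)$ pointwise. Suppose it moves an access $\alpha$ at $x$. Represent $\alpha$ and $\kappa(\alpha)$ by arcs meeting only at $x$. The Julia set accumulates at $x$ in both sectors between these arcs. By local connectivity it contains arcs $a,b$ starting at $x$, one in each sector. The cyclic orders $(a,\alpha,b)$ and $(a,\kappa(\alpha),b)$ are then opposite. This is impossible, since $\kappa$ fixes $a$ and $b$ and preserves orientation.

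An orientation preserving circle homeomorphism commuting with $\bar z^m$, $m\geq2$, is a rotation. So on each invariant Fatou component $U$, the induced boundary map is that of a conformal map $U\to h(U)$. The same holds for the other components, which are univalent iterated preimages of invariant ones. Replace $h$ by this conformal map on every $U$. As the diameters tend to zero, the result is a homeomorphism of $\Ch$. It conjugates $R_1$ to $R_2$, so it is M\"obius by Lemma~\ref{lem:pullback}.
\end{proof}

Comparing the equivalences in parts (3) and (4) of Theorem~\ref{thm:llm} by this lemma, we see that the map $h$ in (3) can be chosen to be David.

\begin{cor}\label{cor:type}
If a system has both type $\Gamma$ and type $\Gamma'$, then $\Gamma$ and $\Gamma'$ are block equivalent.
\end{cor}
\begin{proof}
The two labelings give a bijection $\beta\mapsto\beta'$ taking bridges to bridges. For $2$-connected $\beta$, Theorem~\ref{thm:llm}(3) and Lemma~\ref{lem:rigid} give a M\"obius conjugacy from $\RR_\beta$ to $\RR_{\beta'}$ taking $U_{\Phi_\beta(\gamma)}$ to $U_{\Phi_{\beta'}(\gamma')}$ for all $\gamma\neq\beta$. It matches the Tischler graphs, and so induces the required isomorphism of their duals.
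\end{proof}

\subsection{From graphs to maps.}\label{sec:exist}
We start from the critically fixed map of $\Gamma^+$, and remove one sheet for each new vertex.

\begin{prop}\label{prop:exist}
For every kissing reflection group $G$ of rank $d+1$, there are a weakly critically fixed map $R$ of degree $d$ and a David equivalence from $(\J(R),R)$ to $(\Lambda(G),\N)$.
\end{prop}
\begin{proof}
Suppose the contact graph $\Gamma$ has $k$ faces. By (G3), we may assume that the packing is part of a packing with contact graph $\Gamma^+$. Let $R^+=\RR_{\Gamma^+}$, which has degree $d+k$, and let $h$ be the David equivalence of Theorem~\ref{thm:llm}(3). Write $\Delta_F$ for $\Delta_{w_F}$. By Lemma~\ref{lem:cone}, the closed disks $\overline\Delta_F$ are disjoint, and their boundaries contain all critical points of $R^+$.

The compact set $K=h^{-1}(\Lambda(G))$ is invariant, and $h$ conjugates $R^+|_K$ to the Nielsen map of $G$. By (G2), $\Lambda(G)$ misses the disks $D_{w_F}$, so $K$ misses every $\overline\Delta_F$.

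Let $L_F$ be the closed Jordan disk obtained by adding to $\overline\Delta_F$ small B\"ottcher disks around the critical points on its boundary. These small disks are mapped into their interiors. Near any other point of $\partial\Delta_F$, the map $R^+$ is a local homeomorphism that exchanges the two sides of $\partial\Delta_F$. Hence $R^+(V\setminus\Delta_F)\subset L_F$ for a neighborhood $V$ of $L_F$. We can therefore choose disjoint closed Jordan disks $B_F$ with analytic boundary such that
$$L_F\subset\Int B_F,\qquad B_F\cap K=\emptyset,\qquad R^+(B_F\setminus\Delta_F)\subset\Int B_F .$$
Put $B=\bigcup B_F$. A point whose $R^+$-orbit avoids $B$ lies in $\J(R^+)$, and the address of its $h$-image contains no new vertex. By (G1), the set of such points is exactly $K$.

Let $E_F\subset\Delta_F$ be the open disk that $R^+$ maps homeomorphically onto $\Ch\setminus B_F$. Let $A_F$ be the union of $E_F$ with the component of $(R^+)^{-1}(B_F)$ containing $B_F\setminus E_F$. The $A_F$ are disjoint compact connected surfaces with analytic boundary, and $B_F\subset\Int A_F$. Define $f=R^+$ outside $\bigcup A_F$. On $A_F$, let $f:A_F\to B_F$ be a filling of $R^+$, provided by Lemma~\ref{lem:fill}.

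The pair $(f,B)$ is admissible. A point outside $B$ has $d+k$ preimages under $R^+$. Exactly one lies in each $E_F$, and the others lie outside $\bigcup A_F$. So $\deg f=d$. Each critical point of $f$ lies in some $A_F$, which is connected, contains $B_F$ and is mapped into $B_F$. Hence the straightening $R=\chi f\chi^{-1}$ is weakly critically fixed.

An orbit of $f$ or of $R^+$ that avoids $B$ also avoids $\bigcup A_F$, so it is an orbit of both maps. Thus $\J(R)=\chi(K)$, and $h\circ\chi^{-1}$ is the required equivalence.
\end{proof}

\subsection{From maps to graphs.}\label{sec:decomp}
Let $R$ be weakly critically fixed of degree $d$, with attracting fixed points $a_i$ and immediate basins $U_i$. A \emph{trap} for $R$ is a union $B$ of closed Jordan disks $B_i\subset U_i$ with analytic boundary, one for each $i$, such that $R(B_i)\subset\Int B_i$ and all critical values lie in $\Int B$. The aim of this subsection is the following.

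\begin{prop}\label{prop:decomp}
The Julia system of $R$ has type $\Gamma$ for some $\Gamma$ with $d+1$ vertices.
\end{prop}

We prove it after producing a trap and locating the critical points.

\begin{lemma}\label{lem:trap}
The hyperbolic component of $R$ contains a map with a trap.
\end{lemma}
\begin{proof}
We work in all immediate basins at once, and drop the index. Pulling back a small generic disk around $a$ gives a domain $W\Subset U$ with analytic boundary that contains $a$ and the critical values in $U$, and satisfies $R(\overline W)\subset W$. Let $g$ be the Green's function of $W$ with pole at $a$. The function $g\circ R-g$ is superharmonic on $W$ and positive on $\partial W$. So for some $\varepsilon>0$,
$$g\circ R\geq g+2\varepsilon\quad\text{on }\overline W.$$
Fix $M$ so large that $\{g\geq s\}$ is a closed Jordan disk for all $s\geq M$.

The function $g$ has finitely many critical points. So the ascending gradient line of a point of $W$ tends to $a$, unless the point lies on one of finitely many arcs. First move the critical values in $\{g\leq M\}$ off these arcs by a small isotopy. Then follow the gradient flow, cut off near $\partial W$ and near $\{g\geq M+1\}$, for a long time. We get a smooth isotopy $\phi_t$ starting at the identity and compactly supported in $\{0<g<M+1\}$, such that $g\circ\phi_t\geq g-\varepsilon$ and $\phi_1$ sends the critical values into $\{g>M\}$.

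The maps $f_t=\phi_t\circ R$ satisfy $g\circ f_t\geq g+\varepsilon$ on $\overline W$, and equal $R$ outside $R^{-1}(W)$. So they are admissible for the disks $\{g\geq M+1\}$, with $N$ independent of $t$. By Lemma~\ref{lem:straight}, the straightening of $f_1$ lies in the component of $R$. The images of the disks $\{g\geq M\}$, shrunk slightly to have analytic boundary, form a trap for it.
\end{proof}

From now on $R$ has a trap $B$. Let $B_i^n$ be the component of $R^{-n}(B_i)$ containing $B_i$. These compact surfaces increase and exhaust $U_i$, and $R:B_i^{n+1}\to B_i^n$ is a branched covering. Put $A_i=B_i^1$. A priori, several components of $R^{-1}(B_i)$ could merge in some later $B_i^n$. The key point is that they do not.

\begin{prop}\label{prop:gather}
We have $R^{-1}(B_i)\cap U_i=A_i$. In particular, all critical points of $R$ lie in $\bigcup A_i$.
\end{prop}

Take any $n$ so large that $\bigcup_iB_i^{n+1}$ contains all critical points. Write $W_i=B_i^n$ and $W_i'=B_i^{n+1}$.

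\begin{lemma}\label{lem:tree}
Let $e$ be a boundary curve of $W_i'$ on which $R$ has degree at least two. Then some $a_j$ lies both in the hole of $W_i'$ bounded by $e$ and in the hole of $W_i$ bounded by $R(e)$.
\end{lemma}
\begin{proof}
Let $T$ be the tree whose edges are the curves of $\bigcup_l\partial W_l$, and whose vertices are the regions into which they cut $\Ch$. Define $T'$ in the same way from the preimages of these curves. Then $R$ induces a simplicial map $T'\to T$. Call the vertices $W_l'$ of $T'$ \emph{marked}. Call an edge of $T'$ \emph{essential} if there are marked vertices on both sides of it, and \emph{critical} if $R$ has degree at least two on it.

A critical edge $c$ is essential. Indeed, on either side of $c$, the adjacent component of $R^{-1}(\Ch\setminus R(c))$ maps properly onto a Jordan domain with degree at least two. So that side contains a critical point, and hence a marked vertex.

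We claim that if $c$ is an essential edge at an unmarked vertex $y$, then there is an essential edge $c'$ at $y$ with $R(c')\neq R(c)$. If $R$ is injective on $y$, take for $c'$ another edge at $y$ that leads to a marked vertex. Otherwise, cone off the holes of $y$ and $R(y)$ to get a branched covering of spheres of degree at least two. It has at least two critical values. As $y$ contains no critical point of $R$, there are two critical edges at $y$ with different images, and one of them serves as $c'$.

Now leave $W_i'$ along $e$, and use the claim to continue until a marked vertex $W_j'$ is reached. Neither this path nor its image in $T$ backtracks. So the geodesic from $W_i'$ to $W_j'$ starts with $e$, and the geodesic from $W_i$ to $W_j$ starts with $R(e)$. Since $a_j\in W_j\subset W_j'$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gather}]
Extend $R:W_i'\to W_i$ to a branched covering $\widehat R$ of the sphere that maps holes onto holes, with at most one critical point in each. By Lemma~\ref{lem:tree}, we can arrange that all these new critical points are fixed.

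Let $Y$ be a component of $\widehat R^{-1}(\Ch\setminus B_i)$, and $P$ the set of critical points in $Y$. The critical points in $W_i'$ are mapped into $B_i$, so $P$ consists of new ones. We show by induction that $P$ lies in a single hole of $B_i^l$ for $0\leq l\leq n+1$. This is clear for $l=0$. Suppose that $P$ lies in the hole $H$ of $B_i^l$, where $l\leq n$. The disk $H$ contains all critical values of $\widehat R:Y\to\Ch\setminus B_i$, so $Y\cap\widehat R^{-1}(H)$ is connected. This set contains $P$ and misses $B_i^{l+1}$, which completes the induction.

Taking $l=n+1$, we find that $P$ has at most one point. So every such $Y$ is a Jordan domain. Their closures are disjoint, and hence the complement $\widehat R^{-1}(B_i)=R^{-1}(B_i)\cap W_i'$ is connected. It therefore equals $A_i$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
By Lemmas~\ref{lem:stable} and~\ref{lem:trap}, we may assume that $R$ has a trap. Fix Riemann maps $\zeta_i:B_i\to\overline{\mathbb D}$. Call the components of $Z=\Ch\setminus\bigcup\Int A_i$ \emph{pieces}. The pieces and the $A_i$ are the vertices of a tree, whose edges are the curves of $\partial Z$.

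Let $X$ be a piece. Each hole $H$ of $X$ is bounded by a boundary curve of some $A_i$, and contains $B_i$. Let $m$ be the degree of $R:\partial H\to\partial B_i$. Extend $R|_X$ to a quasiregular map $f_X$ of $\Ch$ as follows. On $B_i$ it is $\zeta_i\mapsto\bar\zeta_i^{\,m}/2$. On the annulus $\overline H\setminus\Int B_i$ it is a smooth covering of $\{1/2\leq|\zeta_i|\leq1\}$. The map $f_X$ is admissible for these disks $B_i$, and has one attracting fixed point in each hole of $X$. By Proposition~\ref{prop:gather}, it has no critical points other than these fixed points. Let $d_X$ be its degree, and $K_X$ the set of points whose $R$-orbit stays in $X$.

If $d_X=1$, the straightening is anti-M\"obius and has at most one attracting fixed point. So $X$ is a disk, mapped homeomorphically onto the larger disk $\Ch\setminus\Int B_i$, and $K_X$ is a repelling fixed point. We associate to $X$ a single edge $\beta$.

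If $d_X\geq2$, the straightening is critically fixed. So it is $\RR_\beta$ for a $2$-connected graph $\beta$ with $d_X+1$ vertices, and the straightening map is an equivalence from $(K_X,R)$ to the Julia system of $\RR_\beta$. Every attracting fixed point attracts a critical point, so each hole of $X$ contains exactly one critical point of $f_X$. The hole lies in the immediate basin of that point.

In both cases the holes of $X$ correspond bijectively to the faces of $\beta$. We now write $X_\beta,f_\beta,d_\beta,K_\beta$. Since $\J(R)\subset Z$ and each $K_\beta\subset\J(R)$ is connected, the $K_\beta$ are exactly the invariant components of $\J(R)$. Counting the preimages of a point outside $B$ gives
\begin{equation}\label{eq:deg}
\textstyle\sum_\beta d_\beta=d .
\end{equation}

It remains to assemble the graphs $\beta$ so that $\Phi_\beta(\gamma)$ corresponds to the hole of $X_\beta$ containing $X_\gamma$. Start at one piece and move outwards in the tree. Suppose that $X_\beta$ is reached from $X_\alpha$ through $A_i$. Let $\Phi$ and $\Psi$ be the faces of $\alpha$ and $\beta$ corresponding to the holes containing $B_i$. In the graph built so far, choose a face inside $\Phi$ that is adjacent to an edge of $\alpha$. Draw $\beta$ in it, attached at one endpoint of that edge, so that the rest of the graph lies in $\Psi$. For every earlier block $\gamma\neq\alpha$ we get $\Phi_\gamma(\beta)=\Phi_\gamma(\alpha)$ and $\Phi_\beta(\gamma)=\Psi$, as required. The final graph has $1+\sum d_\beta=d+1$ vertices.
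\end{proof}

\subsection{The graph determines the component.}

\begin{prop}\label{prop:unique}
Two weakly critically fixed maps $R$ and $\wt R$ whose Julia systems have the same type $\Gamma$ lie in the same hyperbolic component.
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:stable} and~\ref{lem:trap}, we may assume that both maps have traps. We use the notation of the previous proof, with tildes for $\wt R$. Label each piece by the block of $\Gamma$ that labels the invariant component it contains.

\emph{Step 1: matching the pieces.} Let $\beta$ be $2$-connected. By Definition~\ref{def:type} and (G3), some equivalence from $(K_\beta,R)$ to $(\wt K_\beta,\wt R)$ sends the complementary component containing $K_\gamma$ to the one containing $\wt K_\gamma$, for all $\gamma\neq\beta$. Apply Lemma~\ref{lem:rigid} to the straightenings. We obtain a quasiconformal conjugacy $k_\beta$ from $f_\beta$ to $\wt f_\beta$ with the same property, which is M\"obius in the straightened coordinates.

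In these coordinates, the disk $B_i$ around a critical point of local degree $m$ is the B\"ottcher disk of radius $2^{-1/(m-1)}$. The closed hole containing $B_i$ is a component of $f_\beta^{-1}(B_i)$. Hence $k_\beta$ sends these disks to disks, holes to holes, and $X_\beta$ onto $\wt X_\beta$. It sends the hole containing $X_\gamma$ to the hole containing $\wt X_\gamma$. For a bridge $\beta$, let $k_\beta:X_\beta\to\wt X_\beta$ be any conformal map.

Let $H$ and $H'$ be holes of distinct pieces $X_\beta$ and $X_\gamma$. Their boundaries lie on the same $A_i$ exactly when $X_\gamma\subset H$, $X_\beta\subset H'$, and no third piece separates $X_\beta$ from $X_\gamma$. These conditions are preserved. So, after renumbering, the maps $k_\beta$ together send $\partial A_i$ onto $\partial\wt A_i$. The surfaces $A_i$ and $\wt A_i$ are connected and planar. Thus there is a quasiconformal map $h_0$ of $\Ch$ with
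$$h_0=k_\beta\ \text{ on }X_\beta,\qquad h_0(A_i)=\wt A_i,\qquad h_0=\wt\zeta_i^{-1}\circ\zeta_i\ \text{ on }B_i .$$

\emph{Step 2: lifting.} We construct a homeomorphism $h_1:Z\to\wt Z$ with $h_0R=\wt Rh_1$ that is isotopic to $h_0|_Z$, the isotopy being free to move points along the boundary.

For a bridge $\beta$, the maps $R|_{X_\beta}$ and $\wt R|_{\wt X_\beta}$ are injective, so the equation defines $h_1$. The isotopy exists because $X_\beta$ is a disk.

Let $\beta$ be $2$-connected, and let $C$ be the critical set of $f_\beta$, which has one point in each hole. By the Alexander trick, $k_\beta$ is isotopic to $h_0$ relative to $X_\beta\cup C$. Lift this isotopy through $f_\beta$ and $\wt f_\beta$, starting at $k_\beta$. It ends at a homeomorphism $k_\beta'$ with
$$h_0f_\beta=\wt f_\beta k_\beta',\qquad k_\beta'=k_\beta\ \text{ on }f_\beta^{-1}(X_\beta\cup C).$$
The closed holes are the components of the sets $f_\beta^{-1}(B_i)$ that meet $C$, so $k_\beta'(X_\beta)=\wt X_\beta$. Put $h_1=k_\beta'$ on $X_\beta$. Then $h_1=h_0$ on $f_\beta^{-1}(X_\beta)$. Each hole contains one critical value, so its preimages are disks. One of them contains the closed hole, and the others lie in $\Int X_\beta$. Hence $X_\beta\setminus f_\beta^{-1}(X_\beta)$ consists of boundary collars and disks, and $h_1$ is isotopic to $h_0$ on $X_\beta$.

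Extend the isotopy to $\Ch$ so that it is constant outside $Z$ and thin collars of $\partial A_i$ in $A_i\setminus B_i$. This extends $h_1$ to a homeomorphism of $\Ch$ that is isotopic to $h_0$ relative to $B$ and sends $A_i$ to $\wt A_i$. Its values on $\partial Z$ are quasisymmetric, so we may take it to be quasiconformal.

\emph{Step 3: changing the fillings.} Let $f=h_0^{-1}\wt Rh_1$. Then $f=R$ on $Z$, and both $f|_{A_i}$ and $R|_{A_i}$ are fillings of the boundary values of $R$. By Lemma~\ref{lem:fill}(2), the maps $R$ and $f$ are joined by a path of maps of bounded dilatation that are admissible for $B$ with $N=1$. By Lemma~\ref{lem:straight}, the straightening $\chi f\chi^{-1}$ lies in the hyperbolic component of $R$. By Lemma~\ref{lem:pullback}, applied to $h_0\chi^{-1}$ and $h_1\chi^{-1}$, it is M\"obius conjugate to $\wt R$.
\end{proof}

\subsection{Dynamical correspondence.}\label{sec:corr}

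\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ have $d+1$ vertices, and let $\HH_\Gamma$ be the set of weakly critically fixed maps whose Julia system has type $\Gamma$. It contains a map of degree $d$ by Propositions~\ref{prop:type} and~\ref{prop:exist}. It is a single hyperbolic component by Lemma~\ref{lem:stable} and Proposition~\ref{prop:unique}. The assignment $\Gamma\mapsto\HH_\Gamma$ is well defined on block classes, injective by Corollary~\ref{cor:type}, and surjective by Proposition~\ref{prop:decomp}.

Let $G$ have contact graph $\Gamma$. Proposition~\ref{prop:exist} gives a David equivalence from the Julia system of one map in $\HH_\Gamma$ to the Nielsen system of $G$. By Lemma~\ref{lem:stable}, the same holds for every map in $\HH_\Gamma$. In particular, groups with block equivalent contact graphs have equivalent Nielsen systems. The converse follows from Proposition~\ref{prop:type} and Corollary~\ref{cor:type}. Since every $\Gamma$ is a contact graph, the first two sets are in bijection as well.
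\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take $R\in\HH_\Gamma$ with a trap. By Proposition~\ref{prop:gather}, the degree of $R$ on $U_i$ equals its degree on $\partial A_i$. This is a sum $\sum m_\beta$ over the pieces $X_\beta$ adjacent to $A_i$, where $m_\beta+1$ is the number of vertices on the corresponding face of $\beta$. As $m_\beta\leq d_\beta$, equation~\eqref{eq:deg} shows that the sum is $d$ exactly when all pieces are adjacent to $A_i$ and each of these faces contains all vertices of its block. By Lemma~\ref{lem:outer}, such an $i$ exists if and only if $\Gamma$ is outerplanar.

If $\HH_\Gamma$ contains an anti-polynomial, then such an $i$ exists by Lemma~\ref{lem:stable}. Conversely, given such an $i$, replace $R|_{A_i}$ by the filling of Lemma~\ref{lem:fill}(1). The straightening has a fixed point of local degree $d$, so it is conjugate to an anti-polynomial. It lies in $\HH_\Gamma$ by Lemmas~\ref{lem:fill}(2) and~\ref{lem:straight}.

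If $\Gamma$ is a tree, there is only one $A_i$. The pieces are then $d$ disjoint closed disks, each mapped univalently onto the disk $\Ch\setminus\Int B_i$, whose interior contains them all. So $\J(R)$ is a Cantor set. If $\Gamma$ is not a tree, it has a $2$-connected block $\beta$, and $K_\beta$ is a non-degenerate continuum.

Finally, a hyperbolic map with Cantor Julia set has connected Fatou set, and hence is weakly critically fixed. All plane trees with $d+1$ vertices are block equivalent, so these maps form a single component.
\end{proof}

\end{document}
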